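# Broken lines and Douglas's conjecture for acyclic quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douglas conjectured that the Euler characteristics of Kronecker moduli spaces grow exponentially, at a rate that depends continuously on the slope. Okada recently proved this. We prove the corresponding statement for every connected acyclic quiver whose underlying graph is not a star $K_{1,c}$. It holds for the canonical stability, throughout the interior of the cone of Schur roots.

The proof bounds Euler characteristics from below by the binomial weights of broken lines of angular momentum zero. In rank 2 such a line cannot leave its ray. In rank at least 4 it can be steered from one direction to any nearby direction at small cost. Quivers of rank 2 are treated by passing to a covering.

## 1. Introduction

To an acyclic quiver $Q$, a dimension vector $d$ and a weight $\theta$, King [Ki] attached a projective moduli space $M^\theta(d)$ of semistable representations. Euler characteristics of these spaces appear as coefficients of the wall functions in the cluster scattering diagram of $Q$ [Re10, Br, GHKK]. When $Q$ is wild, the walls are dense in a region called the *Badlands*, and there the coefficients grow rapidly. They can be computed one at a time [Re03], and in rank 2 they have a combinatorial description [BLM], but these formulas do not readily reveal their size.

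For the $m$-Kronecker quiver, Douglas predicted exponential growth at a rate varying continuously with the slope. Weist [We, Conjecture 6.1] stated this precisely, proved an exponential lower bound, and found the rate at slope 1. Córdova and Shao [CS] studied integer slopes, and Mainiero [Ma] related rational slopes to algebraic equations. The conjecture was recently settled.

**Theorem 1.1** (Okada [Ok, Theorem 1.1]). *Let $m\ge3$, and let $M(a,b)$ be the moduli space of stable representations of the $m$-Kronecker quiver. There is a continuous function $F_m$ such that $a^{-1}\log\chi(M(a,b))\to F_m(r)$ whenever $a,b$ are coprime, $a\to\infty$, and $b/a\to r$ with $r^2-mr+1<0$.*

Reineke [Re08] raised the question for arbitrary quivers, suggesting that $\log\chi$ is asymptotically a constant times the square root of the dimension. The calculations of [CS] show that this ratio is not constant, even for Kronecker quivers. What remains is the following problem.

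**Problem 1.2.** Do the Euler characteristics of the moduli spaces of an acyclic quiver have an exponential growth rate that depends continuously on the direction of the dimension vector?

Let $I$ be the vertex set, put $|d|=\sum_i|d_i|$, and define
$$\omega(d,e)=\sum_{i\to j}(d_ie_j-d_je_i),\qquad \kappa_d=\omega(d,\cdot).$$
The weight $\kappa_d$ is Schofield's *canonical weight*. For indivisible $d$, let $\chi(d)$ be the Euler characteristic of $M^\theta(d)$, where $\theta$ is a small generic perturbation of $\kappa_d$. This number is independent of the perturbation, and no generic weight gives a larger value (Corollary 5.2). For Kronecker quivers it is the number in Theorem 1.1.

Let $\mathcal S$ be the set of $\delta\in\mathbb R^I_{>0}$ having a conical neighborhood whose lattice points are all Schur roots. For connected $Q$, this open cone is nonempty exactly when $Q$ is wild. By a *star* we mean a tree in which one vertex is adjacent to all the others.

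**Theorem 1.3** (see Theorem 6.5). *Let $Q$ be a connected acyclic quiver whose underlying graph is not a star. There is a continuous function $S:\mathcal S\to(0,\infty)$, homogeneous of degree one, such that*
$$\lim_{k\to\infty}\frac{\log\chi(d_k)}{|d_k|}=S(\delta)$$
*for every sequence of indivisible dimension vectors with $|d_k|\to\infty$ and $d_k/|d_k|\to\delta\in\mathcal S$.*

Together with Lemma 2.2, this gives a corrected form of the square root law.

**Corollary 1.4.** *Along these sequences, the ratio of $\log\chi(d_k)$ to the square root of the dimension of the moduli space converges. The limit is a continuous function of $\delta$ with values in $(0,\pi\sqrt{2|I|/3}\,]$.*

For divisible $d$, the role of $\chi(d)$ is taken by the Donaldson–Thomas invariant $\Omega(d)$, and that of $\chi(M^\theta(d))$ by $\Omega^\theta(d)$.

**Theorem 1.5** (see Theorems 6.5 and 6.6). *Suppose also that $\omega$ has rank at least 4. Then Theorem 1.3 holds for $\Omega(d_k)$ without the indivisibility assumption. If moreover $\omega$ is nondegenerate, it holds for $\Omega^{\theta_k}(d_k)$ with any generic weights $\theta_k\to\kappa_\delta$.*

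Our method has a parallel in the work of Burcroff and Lee [BL]. They evaluate a rank 2 broken line one bend at a time, as a product of binomial coefficients. They then use the angular momentum of [CGM] to select a tractable family of broken lines that accounts for almost all terms of a cluster monomial. Binomial weights also appear in our proof, on the exponential scale.

Our broken lines carry a dimension vector $d$ and move through weight space with velocity $\kappa_d$. At a wall $n^\perp$, the vector $d$ may change to $d+an$, with a binomial weight. We require $\theta(d)=0$ at every position $\theta$. With two vertices this says that the angular momentum is zero, so the line stays on one ray. When $\omega$ has rank at least 4, the constraint is no longer integrable. A single large Euler characteristic can then be propagated to every sufficiently large dimension vector in every nearby direction.

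These paths are reversed attractor flow lines (see [KS]), and their binomial weights are the halo factors of Denef and Moore [DeM]. Our steering argument is a discrete analogue of the Chow–Rashevskii theorem.

We do not solve Problem 1.2 for stars with five or more leaves. For these, $\omega$ has rank 2 and there is no nontrivial connected covering. Star-shaped quivers with a longer arm are covered by the theorem.

Section 2 recalls quiver moduli and constructs the coverings we need. Section 3 shows that stable representations exist uniformly near the canonical weight. Section 4 recalls Donaldson–Thomas invariants, and Section 5 bounds them by weights of broken lines. The main theorems are proved in Section 6.

## 2. Preliminaries: Quiver Moduli and Coverings

### 2.1. Stability

Write $\langle d,e\rangle=\sum_id_ie_i-\sum_{i\to j}d_ie_j$ and $(d,e)=\langle d,e\rangle+\langle e,d\rangle$. Then $\kappa_d(e)=\langle e,d\rangle-\langle d,e\rangle$. The coordinate vectors are denoted $\alpha_i$.

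A *weight* is a linear form $\theta$ on $\mathbb R^I$. We evaluate it on a representation through the dimension vector. A representation $X$ is *$\theta$-semistable* if $\theta(X)=0$ and $\theta(U)\ge0$ for every subrepresentation $U$. It is *$\theta$-stable* if the inequality is strict for $0\ne U\ne X$.

Likewise, for a slope function $\mu(e)=\theta(e)/|e|$, we call $X$ *$\mu$-semistable* if $\mu(U)\ge\mu(X)$ for all nonzero $U\subseteq X$, and $\mu$-stable if the inequality is strict for $U\ne X$. With this convention, Harder–Narasimhan filtrations begin with the smallest slope.

Write $e\hookrightarrow d$ if every representation of dimension $d$ has a subrepresentation of dimension $e$. A general representation has subrepresentations of these dimensions only. Recall that $d$ is a *Schur root* if a general representation of dimension $d$ has only scalar endomorphisms.

**Theorem 2.1** (Schofield [Sch, Theorems 3.3 and 6.1]). *If $e\hookrightarrow d$, then $\langle e,d-e\rangle\ge0$. The vector $d$ is a Schur root if and only if a general representation of dimension $d$ is $\kappa_d$-stable.*

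The lattice vectors $0\le e\le d$ not proportional to $d$ define finitely many hyperplanes $e^\perp\cap d^\perp$ in $d^\perp$. A weight in their complement is *generic for $d$*, and the components of the complement are *chambers*.

Suppose that $Q$ is acyclic, $d$ is indivisible and $\theta$ is generic. Then $M^\theta(d)$ is empty, or is smooth and projective of dimension $1-\langle d,d\rangle$. Its cohomology is generated by the Chern classes of the $|I|$ universal bundles [KW].

**Lemma 2.2.** *If this moduli space is nonempty of dimension $D$, then $\log\chi(M^\theta(d))\le\pi\sqrt{2|I|D/3}$.*

*Proof.* There are at most $|I|$ generators in each complex degree. For $t>0$, it follows that
$$\chi\le e^{tD}\prod_{j\ge1}(1-e^{-tj})^{-|I|}\le\exp\Big(tD+\frac{\pi^2|I|}{6t}\Big).$$
Take the infimum over $t$. ∎

### 2.2. Coverings

Let $Q$ be as in Theorem 1.3. If $x\in\mathbb R^I_{>0}$, then $\kappa_x\neq0$, as one sees by evaluating at a sink.

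**Definition 2.3.** If $\omega$ has rank at least 4, set $p=1$ and $\tilde Q=Q$.

Otherwise $Q$ is not a tree, since a tree other than a star contains an induced path on four vertices, on which $\omega$ has rank 4. Choose an arrow $i\to j$ lying on a cycle of the underlying multigraph, and an odd prime $p$ not dividing the number of arrows of $Q$. Let $\tilde Q$ have vertex set $I\times\mathbb Z/p$. The chosen arrow lifts to the arrows $(i,g)\to(j,g+1)$. Every other arrow $k\to l$ lifts to the arrows $(k,g)\to(l,g)$.

The quiver $\tilde Q$ is connected and acyclic, and $G=\mathbb Z/p$ acts on it. Let $\pi_*$ sum a vector over each fiber, and let $\pi^*$ denote pullback of vectors and of weights. The $G$-invariant weights are exactly the pullbacks. We have
$$\langle\pi^*x,\beta\rangle=\langle x,\pi_*\beta\rangle,\qquad\langle\beta,\pi^*x\rangle=\langle\pi_*\beta,x\rangle,\qquad\kappa_{\pi^*x}=\pi^*\kappa_x.$$

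Pullback and pushdown of representations are exact. The pullback of a pushdown is the direct sum of the $G$-translates. The pushdown of a pullback is the direct sum of the representations obtained by rescaling the chosen arrow by $p$-th roots of unity. Hence both functors preserve semistability, for slope functions $\mu$ on $Q$ and $\mu\circ\pi_*$ on $\tilde Q$.

**Lemma 2.4.** *The form $\omega$ of $\tilde Q$ has rank at least 4. If $p>1$, there is a vector $v$ with $\pi_*v=0$ such that $\kappa_v$ is not invariant.*

*Proof.* Suppose $p>1$, and take $v=\alpha_{(i,0)}-\alpha_{(i,1)}$. Then $\kappa_v(\alpha_{(j,2)})=-1$, while the $G$-average of $\kappa_v$ is zero. The invariant weights $\pi^*\kappa_x$ span a plane. So the rank is at least 3, and it is even. ∎

**Lemma 2.5.** *Let $d$ be indivisible and $\theta$ generic for $d$. Every dimension vector $\beta$ with $\pi_*\beta=d$ is indivisible, $\pi^*\theta$ is generic for it, and*
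$$\chi(M^\theta(d))=\frac1p\sum_{\pi_*\beta=d}\chi(M^{\pi^*\theta}(\beta)).$$

*Proof.* If $0<e<\beta$, then $0<\pi_*e<d$, so $\pi^*\theta(e)\ne0$. This gives the first two claims.

By Weist's localization theorem [We, Section 3], $\chi(M^\theta(d))$ is the sum of the Euler characteristics of the stable moduli spaces of the universal cover. The sum runs over dimension vectors lying over $d$, modulo the covering group. Apply this to both $Q$ and $\tilde Q$. The two covering groups act freely on nonzero finitely supported vectors, and one has index $p$ in the other. ∎

## 3. Stability near the Canonical Weight

Fix $\delta\in\mathcal S$ with $|\delta|=1$, and put $\tilde\delta=\pi^*\delta/p$. We show that Schofield's criterion survives small changes of both the dimension vector and the weight, even on the covering.

We use the following standard facts [Ka80, Ka90].

- Dimension vectors of indecomposable representations are positive roots.
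- The Weyl group $W$ preserves $(\cdot,\cdot)$ and permutes the positive imaginary roots.
- Each element of $W$ makes only finitely many positive roots negative, and these are real.
- Every positive imaginary root is conjugate to a vector $x$ with $(x,\alpha_i)\le0$ for all $i$.

### 3.1. Estimates on Roots

**Lemma 3.1.** *There is $w\in W$ such that $w\delta$ has positive coordinates and $(w\delta,\alpha_i)\le0$ for all $i$. There are also $\rho>0$ and a finite set $\Phi$ of real roots such that $(\delta,\alpha)\le-\rho|\alpha|$ for every positive root $\alpha\notin\Phi$.*

*Proof.* Let $Z$ be the convex cone generated by the positive imaginary roots. A lattice point of $\mathcal S$ is an imaginary root, because all its positive multiples are roots. So $\delta$ lies in the interior of $Z$.

By the facts above, each $x\in Z$ pairs positively with only finitely many positive roots, all real. If $(x,\alpha_i)>0$, the reflection at $i$ lowers this number by one. Iterating gives $w$. Since $w\delta$ is interior to $Z$, its coordinates are positive.

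The quiver $Q$ is connected and wild, so some $x_0$ satisfies $(x_0,\alpha_i)\le-1$ for all $i$. For small $\rho>0$ we have $\delta-\rho x_0\in Z$, which gives the second claim. ∎

Let $\mu(\alpha)=\kappa_\delta(\alpha)/|\alpha|$. We write $\mu$ also for $\mu\circ\pi_*$.

**Lemma 3.2.** *There is $\eta>0$ such that the dimension vector $\alpha$ of any $\mu$-semistable representation of $\tilde Q$ satisfies*
$$\mu(\alpha)\le\eta\ \Longrightarrow\ \langle\alpha,\tilde\delta\rangle\le-\eta|\alpha|,\qquad\quad \mu(\alpha)\ge-\eta\ \Longrightarrow\ \langle\tilde\delta,\alpha\rangle\le-\eta|\alpha|.$$

*Proof.* The two statements are dual, so we prove the first. By pushing down and taking stable factors, it suffices to treat a $\mu$-stable representation $U$ of $Q$, with $\delta$ in place of $\tilde\delta$. Its dimension vector $\alpha$ is a root. If $\alpha\notin\Phi$, then
$$2\langle\alpha,\delta\rangle=(\alpha,\delta)+\kappa_\delta(\alpha)\le(\eta-\rho)|\alpha|,$$
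which suffices for small $\eta$.

Now let $\alpha\in\Phi$. Since $\Phi$ is finite, we need only show that $\mu(\alpha)\le0$ implies $\langle\alpha,\delta\rangle<0$. Suppose instead that $\mu(\alpha)\le0\le\langle\alpha,\delta\rangle$. Then $\kappa_\delta$ is negative on all proper nonzero quotients of $U$.

Take $\varepsilon>0$ small. Choose a rational vector $d$ very close to $\delta+\varepsilon\alpha$ subject to the rational inequality $\omega(d,\alpha)\le0$. Then $d\in\mathcal S$ and $\langle\alpha,d\rangle>0$, and $\kappa_d\le0$ on all quotients of $U$.

Scale $d$ to be integral with $|d|>|\alpha|$, and let $X$ be $\kappa_d$-stable of dimension $d$. Since $\langle\alpha,d\rangle>0$, there is a nonzero map $U\to X$. Its image contradicts the stability of $X$. ∎

### 3.2. Existence of Stable Representations

**Proposition 3.3.** *Let $d_k$ be dimension vectors of $\tilde Q$, and let $\theta_k\in d_k^\perp$. Suppose that $\lambda_k\to\infty$ and $(d_k/\lambda_k,\theta_k)\to(\tilde\delta,\kappa_{\tilde\delta})$. Then $\theta_k$-stable representations of dimension $d_k$ exist for all large $k$.*

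*Proof.* Let $X_k$ be general of dimension $d_k$. We first show that, uniformly over subrepresentations $U\subseteq X_k$,
$$\kappa_{\tilde\delta}(U)\ge-o(\lambda_k).\tag{3.1}$$
Choose lattice points $d'_k\in\mathcal S$ with $\pi^*d'_k\le d_k$ and $|d_k-\pi^*d'_k|=o(\lambda_k)$. Pull back a $\kappa_{d'_k}$-stable representation, and add a semisimple summand to reach dimension $d_k$. The result satisfies (3.1), and therefore so does a general representation.

Suppose that, along a subsequence, $X_k$ is not $\theta_k$-stable. Then $\theta_k$ attains its minimum over all subrepresentations at some $U_k$ with $0\ne U_k\ne X_k$. Put $V_k=X_k/U_k$, and let $e_k,f_k$ be the dimension vectors of $U_k,V_k$.

By minimality, $\theta_k\le0$ on quotients of $U_k$, and $\theta_k\ge0$ on subrepresentations of $V_k$. Refine the Harder–Narasimhan filtrations of both into $\mu$-stable factors. For large $k$, the factors of $U_k$ have slope at most $\eta$, and those of $V_k$ have slope at least $-\eta$. Lemma 3.2 gives
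$$\langle e_k,\tilde\delta\rangle\le-\eta|e_k|,\qquad\langle\tilde\delta,f_k\rangle\le-\eta|f_k|.\tag{3.2}$$
By Theorem 2.1,
$$0\le\langle e_k,f_k\rangle=\langle e_k,d_k\rangle-\langle e_k,e_k\rangle\le-\tfrac\eta2\lambda_k|e_k|+O(|e_k|^2).$$
Hence $|e_k|/\lambda_k$ is bounded away from zero. The same argument applies to $f_k$.

Pass to nonzero limits $e,f$ of $e_k/\lambda_k$ and $f_k/\lambda_k$. Then $e+f=\tilde\delta$ and $\langle e,f\rangle\ge0$. Also $\langle e,f\rangle-\langle f,e\rangle=\kappa_{\tilde\delta}(e)\le0$. Therefore $(e,f)\ge0$.

Lift the element $w$ of Lemma 3.1 to $\tilde w$ by replacing each simple reflection with the product of the reflections in its fiber. The vector $x=\tilde w\tilde\delta=\pi^*(w\delta)/p$ has positive coordinates, and $(x,\alpha_i)\le0$ at every vertex $i$ of $\tilde Q$.

By (3.1), the factors of $U_k$ of slope below $-\eta$, and those of $V_k$ of slope above $\eta$, have total dimension $o(\lambda_k)$. The dimension vector of any other factor is a root $\alpha$ with $(\tilde\delta,\alpha)<0$, by Lemma 3.2. Then $(x,\tilde w\alpha)<0$, so $\tilde w\alpha$ is a positive root. It follows that $\tilde we\ge0$ and $\tilde wf\ge0$.

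Write $(\tilde we)_i=r_ix_i$ with $0\le r_i\le1$. Expanding gives Kac's identity
$$-(e,f)=-\sum_i(x,\alpha_i)\,x_ir_i(1-r_i)+\sum_{i\to j}x_ix_j(r_i-r_j)^2 .$$
The left side is nonpositive and all contributions on the right are nonnegative. Since $\tilde Q$ is connected, all $r_i$ are equal. Thus $e=r\tilde\delta$ with $0<r<1$. Now (3.2) gives $\langle e,f\rangle=(1-r)\langle e,\tilde\delta\rangle<0$, a contradiction. ∎

## 4. Preliminaries: Donaldson–Thomas Invariants

In this section quivers may have loops. We follow the normalization of [FR, Section 3], with $q=\nu^{-2}$. Consider formal series over $\mathbb Q(\nu)$ with product $y^dy^e=(-\nu)^{\omega(d,e)}y^{d+e}$.

The *counting series* of a class of representations is
$$\sum_X\frac{(-\nu)^{-\langle X,X\rangle}}{|\mathrm{Aut}\,X|}\,y^{\dim X},$$
where $X$ runs over its isomorphism classes over $\mathbb F_q$. Given a slope function, Harder–Narasimhan filtrations factor the series of all representations into the series of semistable ones, in increasing order of slope [Re03]. The same holds inside the abelian category of $\theta$-semistable representations.

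On commuting monomials, let $\mathrm{Exp}$ take sums to products, with $\mathrm{Exp}(\nu^ky^d)=(1-\nu^ky^d)^{-1}$. A single vertex with no loop, and a single vertex with one loop, have the respective series
$$\mathrm{Exp}\Big(\frac{-\nu y}{1-\nu^2}\Big)\qquad\text{and}\qquad\mathrm{Exp}\Big(\frac{y}{1-\nu^2}\Big).\tag{4.1}$$

**Theorem 4.1** (Meinhardt–Reineke [MR]; Davison–Mandel [DM] for positivity when there are loops). *Fix a slope function such that $\omega$ vanishes on any two dimension vectors of equal slope. The counting series of semistable representations of each slope has the form*
$$\mathrm{Exp}\Big(\sum_d\frac{\mathrm{DT}_d(\nu)\,y^d}{1-\nu^2}\Big),$$
*where each $\mathrm{DT}_d$ is a finite sum of powers of $-\nu$. If the quiver is acyclic and has a stable representation of dimension $d$, then $\mathrm{DT}_d(-1)$ is the total dimension of the intersection cohomology of the moduli space. In particular, it is then at least 1.*

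If no vector strictly between $0$ and $d$ has the slope of $d$, then $\mathrm{DT}_d(-1)$ is the Euler characteristic of the smooth moduli space.

**Definition 4.2.** For $\theta$ generic for $d$, put $\Omega^\theta(d)=\mathrm{DT}_d(-1)$. Here we use any weight in the chamber of $\theta$ whose rational kernel is $\mathbb Qd$.

Such a weight satisfies the hypothesis of Theorem 4.1, and the value depends only on the chamber. For indivisible $d$, we have $\Omega^\theta(d)=\chi(M^\theta(d))$.

## 5. Weights of Broken Lines

This section applies to any acyclic quiver with at least two vertices.

### 5.1. A Single Bend

Let $\theta\in d^\perp$ lie on exactly one of the hyperplanes that define the chambers. The lattice vectors $0\le\gamma\le d$ with $\theta(\gamma)=0$ then span a plane $\Pi$. If $\omega|_\Pi\ne0$, put
$$\Omega^\pm(\gamma)=\Omega^{\theta\pm\varepsilon\kappa_\gamma}(\gamma)$$
for each such $\gamma\ne0$, with $\varepsilon>0$ small.

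We compare the two sides by means of an auxiliary quiver, in the manner of [MPS] and [DM].

**Proposition 5.1.** *If $\omega|_\Pi=0$, the invariant of $d$ is the same in the two chambers adjacent to $\theta$. If $\omega|_\Pi\ne0$, then $\Omega^+(d)\ge\Omega^-(d)$. In that case, suppose that $d=c+an$ for an integer $a\ge1$ and dimension vectors $c,n\in\Pi$ with $\omega(c,n)\ne0$. Then*
$$\Omega^+(d)\ \ge\ \binom{|\omega(c,n)|\,\Omega^-(n)}{a}\,\Omega^-(c).$$

*Proof.* We work modulo the monomials $y^e$ with $e\not\le d$. The two angular orders on the rays of $\Pi\cap\mathbb R^I_{\ge0}$ define two slope stabilities on the category of $\theta$-semistable representations. In dimension $d$, they give the two adjacent chambers.

The counting series $A$ of this category therefore has two factorizations indexed by rays, in opposite orders. A factorization in a prescribed order is unique. If $\omega|_\Pi=0$, all factors commute, so the two factorizations agree.

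Otherwise, write $\gamma\prec\gamma'$ when $\omega(\gamma,\gamma')>0$. The increasing factorization has the invariants $\mathrm{DT}^+_\gamma$ of the weights $\theta+\varepsilon\kappa_\gamma$. The decreasing one has the invariants $\mathrm{DT}^-_\gamma$ of the weights $\theta-\varepsilon\kappa_\gamma$.

Build a finite quiver $Q'$ as follows.

- For each term $(-\nu)^k$ of each $\mathrm{DT}^-_\gamma$, take a vertex of *type* $\gamma$. Give it a loop if $k$ is even.
- Whenever $\gamma\prec\gamma'$, draw $\omega(\gamma,\gamma')$ arrows from each vertex of type $\gamma$ to each vertex of type $\gamma'$.

There are $\Omega^-(\gamma)$ vertices of type $\gamma$. Sending the variable of a vertex to $\nu^{2\lfloor k/2\rfloor}y^\gamma$ defines an algebra homomorphism compatible with $\mathrm{Exp}$.

The series of all representations of $Q'$ is the product of its one-vertex series, in decreasing order of type. By (4.1), it maps to $A$.

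Extend types linearly to dimension vectors of $Q'$, and pull back the slope order $\prec$. This stability satisfies the hypothesis of Theorem 4.1, so it has invariants $\Omega'(x)\ge0$. Its Harder–Narasimhan factorization maps to the increasing factorization of $A$. Comparing the arguments of $\mathrm{Exp}$, and evaluating their numerators at $\nu=-1$, gives
$$\Omega^+(d)=\sum_{x\text{ of type }d}\Omega'(x).\tag{5.1}$$
Each vertex of type $d$ contributes 1 to this sum. Hence $\Omega^+(d)\ge\Omega^-(d)$.

For the last inequality, put $b=|\omega(c,n)|$. Consider vectors $x$ equal to 1 at one vertex of type $c$, equal to $a_i$ at the vertices $i$ of type $n$, and zero elsewhere, where $\sum_ia_i=a$. No vector strictly between $0$ and $x$ has the same slope as $x$.

By duality we may assume $c\prec n$. A representation of dimension $x$ is then stable exactly when it is generated at the vertex of type $c$. The moduli space is a product over the vertices $i$:

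- If $i$ has no loop, the factor is a Grassmannian, with Euler characteristic $\binom b{a_i}$.
- If $i$ has a loop, the factor parametrizes quotients of $\mathbb C[t]^b$ of length $a_i$. Counting torus fixed points gives Euler characteristic $\binom{b+a_i-1}{a_i}\ge\binom b{a_i}$.

Sum these contributions to (5.1), using Vandermonde's identity. ∎

**Corollary 5.2.** *If $t\ge0$, and both $\theta$ and $\theta+t\kappa_d$ are generic for $d$, then $\Omega^{\theta+t\kappa_d}(d)\ge\Omega^\theta(d)$. All chambers whose closures contain $\kappa_d$ have the same invariant $\Omega(d)$, and $\Omega(d)=\max_\theta\Omega^\theta(d)$.*

*Proof.* Perturb $\theta$ so that the segment meets the hyperplanes one at a time. Each hyperplane that it crosses has $\omega|_\Pi\ne0$, so Proposition 5.1 gives the first claim.

The chambers around $\kappa_d$ are connected through hyperplanes containing $\kappa_d$, and for these $\omega|_\Pi=0$. Finally, $\theta+t\kappa_d$ lies in such a chamber when $t$ is large. ∎

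In particular, $\chi(d)=\Omega(d)$ for indivisible $d$.

### 5.2. Bends on the Exponential Scale

**Definition 5.3.** A *state* is a pair $(\psi,\theta)$ with $\psi\in\mathbb R^I_{>0}$ and $\theta(\psi)=0$. Its *entropy* is
$$s(\psi,\theta)=\liminf\ \lambda^{-1}\log\Omega^{\theta'}(d).$$
The lower limit is taken as $\lambda\to\infty$ and $(d/\lambda,\theta')\to(\psi,\theta)$, over all dimension vectors $d$ and all weights $\theta'$ generic for $d$.

The function $s$ is lower semicontinuous. It is positively homogeneous of degree one in $\psi$ and of degree zero in $\theta$. By Lemma 2.2, it takes values in $[-\infty,\infty)$.

**Lemma 5.4.** *Let $(\psi,\theta)$ be a state, and let $t>0$.*

*(a) If $(c,\theta)$ is a state and $\omega(\psi,c)\ne0$, then*
$$s(\psi+c,\ \theta+t\kappa_{\psi+c})\ge s(\psi,\theta)+s(c,\theta).$$

*(b) Let $n$ be a dimension vector with $\theta(n)=0$. Suppose that $\Omega^{\theta'}(n)\ge N$ for all $\theta'$ near $\theta$ that are generic for $n$. If $0<a<|\omega(\psi,n)|N$, then*
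$$s(\psi+an,\ \theta+t\kappa_{\psi+an})\ge s(\psi,\theta)+a\log\frac{|\omega(\psi,n)|N}{a}.$$

*Proof.* Let $(d/\lambda,\theta')$ tend to the state on the left. Write $d=d_1+d_2$, where $d_2=\lfloor\lambda c\rfloor$ in (a) and $d_2=\lfloor\lambda a\rfloor n$ in (b). Then $d_1/\lambda\to\psi$. Perturb $\theta'$ within its chamber so that the line $\theta'+\mathbb R\kappa_d$ meets the hyperplanes one at a time.

This line meets $d_2^\perp$ at
$$\theta''=\theta'-\frac{t'}\lambda\kappa_d,\qquad\text{where}\quad t'=\frac{\lambda\,\theta'(d_2)}{\omega(d,d_2)}\longrightarrow t.$$
Thus $t'>0$ eventually, and $\theta''\to\theta$. Form the invariants $\Omega^\pm$ at $\theta''$. By Corollary 5.2, we have $\Omega^{\theta'}(d)\ge\Omega^+(d)$.

In the two cases, Proposition 5.1 bounds $\Omega^+(d)$ from below by
$$\Omega^-(d_1)\,\Omega^-(d_2)\qquad\text{and}\qquad\binom{|\omega(d_1,n)|\,\Omega^-(n)}{\lfloor\lambda a\rfloor}\,\Omega^-(d_1),$$
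respectively. The weights defining these $\Omega^-$ can be taken to tend to $\theta$. Take logarithms and lower limits, using $\binom Mk\ge(M/k)^k$ for $1\le k\le M$. ∎

Part (b) turns information about one dimension vector $n$ into a bound for all large dimension vectors in an open set of directions. That open set may be very small and need not contain $\delta$. Our next task is to move it.

## 6. A Growth Rate for Quiver Moduli

We return to the notation of Section 3. All states now belong to $\tilde Q$. Let $P$ be the space of weights $\kappa_x$ of $\tilde Q$. It is $G$-stable and has dimension at least 4.

By Proposition 3.3 and Theorem 4.1, there is an open set $\mathcal U$ of states with the following properties. It contains $(\tilde\delta,\kappa_{\tilde\delta})$ and is preserved by positive rescaling of either entry. Moreover, $\Omega^\theta(d)\ge1$ whenever $(d,\theta)\in\mathcal U$, the weight $\theta$ is generic, and $|d|$ exceeds a fixed bound. In particular,
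$$s\ge0\quad\text{on }\mathcal U.\tag{6.1}$$

We also fix a vector $v$ such that
$$\omega(\tilde\delta,v)=0,\qquad\kappa_v\notin\mathbb R\kappa_{\tilde\delta},\qquad\pi_*v=0\ \text{ if }p>1.\tag{6.2}$$
For $p=1$ it exists because $\omega$ has rank at least 4. For $p>1$ it is supplied by Lemma 2.4. We may rescale $v$ to be as small as we like.

### 6.1. Steering Broken Lines

**Lemma 6.1.** *For each $\varepsilon>0$ there are a neighborhood $V$ of $\tilde\delta$ and a conical neighborhood $V^*$ of $\kappa_{\tilde\delta}$ with the following property. If $\psi,\psi'\in V$ and $\theta\in V^*$ satisfy $\theta(\psi)=\theta(\psi')=0$ and $\kappa_{\psi'}\notin\mathbb R\theta$, then*
$$(1+\varepsilon)\,s(\psi',\theta+\kappa_{\psi'})\ge s(\psi,\theta).$$

*Proof.* For small neighborhoods, $c=(1+\varepsilon)\psi'-\psi$ is close to $\varepsilon\tilde\delta$, so $(c,\theta)\in\mathcal U$. If $\omega(\psi,\psi')\ne0$, apply (6.1) and Lemma 5.4(a) with $t=1/(1+\varepsilon)$.

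Since $\kappa_{\psi'}\notin\mathbb R\theta$, the vectors $\psi$ with $\omega(\psi,\psi')\ne0$ are dense in $\ker\theta$. Lower semicontinuity gives the remaining case. ∎

**Proposition 6.2.** *For each $\varepsilon>0$ there is a neighborhood $\mathcal N$ of $(\tilde\delta,\kappa_{\tilde\delta})$ such that*
$$(1+\varepsilon)^4\,s(\psi',\theta')\ge s(\psi,\theta)$$
*for all states $(\psi,\theta),(\psi',\theta')\in\mathcal N$ with $5\theta'-\theta\in P$ and $\kappa_{\psi'}\notin\mathbb R\theta'$.*

*Proof.* We construct a broken line with four bends. Take open sets $V,V^*$ as in Lemma 6.1. Scale $v$ so that $\tilde\delta+xv\in V$ and $\kappa_{\tilde\delta+xv}\in V^*$ for $|x|\le1$. Below, $\approx$ denotes an error that tends to zero as $\mathcal N$ shrinks, with $v$ fixed.

Put $(\psi_0,\theta_0)=(\psi,\theta)$ and $(\psi_4,\theta_4)=(\psi',5\theta')$, and let $\theta_3=\theta_4-\kappa_{\psi'}$. The weight $\theta_3-\theta_0$ lies in $P$, so it equals $\kappa_z$ for some $z\approx3\tilde\delta$.

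Choose $\psi_1\approx\tilde\delta+v$ with $\theta_0(\psi_1)=0$, and put $\theta_1=\theta_0+\kappa_{\psi_1}$. Next choose $\psi_2\approx\tilde\delta$ satisfying
$$\theta_1(\psi_2)=0,\qquad\theta_3(\psi_2)=\theta_3(z-\psi_1).$$
This is possible because $\tilde\delta$ solves both equations in the limit, and the limiting forms $\kappa_{2\tilde\delta+v}$ and $4\kappa_{\tilde\delta}$ are linearly independent.

Finally, put $\theta_2=\theta_1+\kappa_{\psi_2}$ and $\psi_3=z-\psi_1-\psi_2\approx\tilde\delta-v$. For $j=1,\dots,4$ we now have
$$\theta_j=\theta_{j-1}+\kappa_{\psi_j},\qquad\theta_{j-1}(\psi_{j-1})=\theta_{j-1}(\psi_j)=0.$$

It remains to check that $\kappa_{\psi_j}\notin\mathbb R\theta_{j-1}$. For $j=4$ this follows from the hypothesis. For $j=1,2,3$, the pairs $(\theta_{j-1},\kappa_{\psi_j})$ approach
$$(\kappa_{\tilde\delta},\kappa_{\tilde\delta+v}),\qquad(\kappa_{2\tilde\delta+v},\kappa_{\tilde\delta}),\qquad(\kappa_{3\tilde\delta+v},\kappa_{\tilde\delta-v}).$$
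Each pair is independent by (6.2). Apply Lemma 6.1 four times. ∎

### 6.2. Comparison with the Original Quiver

Call a dimension vector of $Q$ *admissible* if it is indivisible or if $p=1$. Let $S^-$ and $S^+$ be the lower and upper limits of $|d|^{-1}\log\Omega(d)$, taken over admissible $d$ with $|d|\to\infty$ and $d/|d|\to\delta$.

**Lemma 6.3.** *If $(\psi',\theta')$ is a state with $\pi_*\psi'=\delta$ and $\theta'$ invariant, then $S^-\ge s(\psi',\theta')$. Moreover, $0<S^-<\infty$.*

*Proof.* Let $d$ be admissible with $d/|d|\to\delta$ and $|d|\to\infty$. Choose $\theta$ generic for $d$ with $\pi^*\theta\to\theta'$, and choose $\beta$ with $\pi_*\beta=d$ and $\beta/|d|\to\psi'$. Corollary 5.2, together with Lemma 2.5 when $p>1$, gives
$$\Omega(d)\ge\Omega^\theta(d)\ge\Omega^{\pi^*\theta}(\beta)/p.$$
This proves the first claim. Lemma 2.2 gives $S^-<\infty$.

For positivity, take $v$ small and set
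$$(\psi',\theta')=\begin{cases}(\tilde\delta,\ \kappa_{\tilde\delta+v})&\text{if }p=1,\\(\tilde\delta+v,\ \kappa_{\tilde\delta})&\text{if }p>1.\end{cases}$$
The forms $\theta'$ and $\kappa_{\psi'}$ are independent, and both vanish at $\tilde\delta$. So there is a large lattice vector $n$, close in direction to $\tilde\delta$, for which $t=\theta'(n)/\kappa_{\psi'}(n)$ lies in $(0,\frac12)$.

The weight $\theta=\theta'-t\kappa_{\psi'}$ vanishes on $n$ and on $\psi'$. For small $a>0$, both $(n,\theta)$ and $(\psi'-an,\theta)$ lie in $\mathcal U$. Lemma 5.4(b) with $N=1$ gives
$$s(\psi',\theta')\ge a\log\frac{|\omega(\psi',n)|}{a}>0.$$
By the first claim, $S^->0$. ∎

**Proposition 6.4.** *There are states $(\psi_k,\theta_k)\to(\tilde\delta,\kappa_{\tilde\delta})$ with $\liminf s(\psi_k,\theta_k)\ge S^+$, such that each $\theta_k$ is congruent modulo $P$ to an invariant weight.*

*Proof.* Let $n$ run through a sequence realizing $S^+$, and put $L=|n|$. Below, *polynomial* means bounded by a fixed power of $L$.

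*Step 1: a weight of polynomial size.* We choose an integral weight $\theta$ of polynomial size, generic for $n$, with three properties:

- $\Omega^\theta(n)=\Omega(n)$;
- the direction of $\theta$ tends to that of $\kappa_\delta$;
- $\kappa_\beta\notin\mathbb R\,\pi^*\theta$ for every dimension vector $\beta$ with $\pi_*\beta=n$.

Note that each such $\kappa_\beta$ is nonzero, since its $G$-average is $\pi^*\kappa_n/p$.

Suppose $|I|\ge3$. Genericity and the third property exclude polynomially many proper subspaces of $n^\perp$, say fewer than $B$. Let $\xi$ range over the combinations, with coefficients in $\{1,\dots,B\}$, of a basis of $n^\perp$ whose entries are integers of size at most $L$. Put $\theta=|I|BL^3\kappa_n+\xi$.

Fewer than $B$ proper affine subspaces cannot cover this grid, so some $\xi$ avoids all the excluded subspaces. For $0\le e\le n$ with $\kappa_n(e)\ne0$, the numbers $\theta(e)$ and $\kappa_n(e)$ have the same sign. Hence the first property holds by Corollary 5.2. The second is clear from the size of $\xi$.

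If $|I|=2$, then $Q$ is the $m$-Kronecker quiver, and we take $\theta=\kappa_n=m(-n_2,n_1)$. If $\kappa_\beta$ were a multiple of $\pi^*\theta$, it would equal its average $\pi^*\kappa_n/p$. That weight is not integral, because $n$ is indivisible and $p\nmid m$.

By Lemma 2.5, or trivially when $p=1$, we can now choose $\beta$ over $n$ with
$$N:=\Omega^{\pi^*\theta}(\beta)\ge\Omega(n)\,(L+1)^{-p|I|}.$$

*Step 2: one bend.* The weights $\kappa_\beta$ and $\pi^*\theta$ are independent and integral. So the restriction of $\kappa_\beta$ to $\ker\pi^*\theta$ has Euclidean norm at least $1/\|\pi^*\theta\|$.

Inside $\ker\pi^*\theta$ there is a ball of fixed radius near $\tilde\delta$ whose points, paired with $\pi^*\theta$, lie in $\mathcal U$. Scaling a suitable point of this ball by $1/L$, we obtain $c$ with
$$(c,\pi^*\theta)\in\mathcal U,\qquad|c|=O(1/L),\qquad|\omega(c,\beta)|\ge L^{-O(1)}.$$

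Let $\zeta$ be the sum of the coordinates. Take $\psi$ very close to $c+\beta/L$, but outside $\ker\pi^*\theta$. Define
$$\theta'=\pi^*\theta-\frac{\pi^*\theta(\psi)}{\zeta(\psi)}\,\zeta,\qquad t=\frac{\theta'(\beta)}{\omega(\psi,\beta)},\qquad\theta''=\theta'-t\kappa_\psi .$$
The weight $\theta'$ is invariant and vanishes on $\psi$. By placing $\psi$ on the appropriate side of $\ker\pi^*\theta$, we ensure $t>0$.

The weight $\theta''$ vanishes on $\psi$ and on $\beta$, and it tends to $\pi^*\theta$ as $\psi\to c+\beta/L$. So we may assume that it lies in the same chamber for $\beta$ as $\pi^*\theta$, and that $(\psi-\beta/L,\theta'')\in\mathcal U$.

Since $S^+>0$ by Lemma 6.3, the number $N$ grows at least exponentially in $L$. Thus Lemma 5.4(b) applies with $a=1/L$ and gives
$$s(\psi,\theta')\ge\frac{\log\Omega(n)}L-O\Big(\frac{\log L}L\Big).\tag{6.3}$$

*Step 3: averaging.* Because $\theta'$ is invariant, $s(g\psi,\theta')=s(\psi,\theta')$ for every $g\in G$. List the elements of $G$ as $g_1,\dots,g_p$.

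We claim that, for each $j$ and each $\varepsilon'>0$, there are states arbitrarily close to $(g_1\psi+\dots+g_j\psi,\ \theta')$ with weight in $\theta'+P$ and entropy greater than $j\,s(\psi,\theta')-\varepsilon'$.

This is clear for $j=1$. Given such a state $(x,\vartheta)$ for $j$, choose $x'\in\ker\vartheta$ close to $g_{j+1}\psi$. A form of rank at least 4 does not vanish on a hyperplane. We can therefore perturb $x$ and $x'$ inside $\ker\vartheta$ so that $\omega(x,x')\ne0$. By lower semicontinuity, these changes lose arbitrarily little entropy. Lemma 5.4(a) with small $t$ completes the induction.

Take $j=p$ and divide the vector by $p$. The average of the vectors $g\psi$ is $\pi^*n/(pL)+O(1/L)$, which tends to $\tilde\delta$. The direction of $\theta'$ tends to that of $\kappa_{\tilde\delta}$. After rescaling the weights, (6.3) gives the required states. ∎

### 6.3. Proofs of the Main Theorems

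**Theorem 6.5.** *For every $\delta\in\mathcal S$ with $|\delta|=1$, we have $S^-=S^+$. Their common value $S(\delta)$ is positive, finite, and continuous in $\delta$.*

*Proof.* Take the states $(\psi_k,\theta_k)$ of Proposition 6.4, and let $\bar\theta_k$ be the $G$-average of $\theta_k$. Then $\bar\theta_k-\theta_k\in P$ and $\bar\theta_k\to\kappa_{\tilde\delta}$.

Since $\kappa_\delta\ne0$, there are invariant vectors $z_k\to0$ such that the weight
$$\vartheta_k=\tfrac15\big(\bar\theta_k+4\kappa_{\tilde\delta}+\kappa_{z_k}\big)$$
vanishes on $\tilde\delta$. These weights are invariant, tend to $\kappa_{\tilde\delta}$, and satisfy $5\vartheta_k-\theta_k\in P$.

Fix $\varepsilon>0$, and take $\mathcal N$ from Proposition 6.2. Choose $v$ as in (6.2), small relative to $\mathcal N$, and put
$$(\psi'_k,\theta'_k)=\begin{cases}(\tilde\delta,\ \vartheta_k+\kappa_v)&\text{if }p=1,\\(\tilde\delta+v,\ \vartheta_k)&\text{if }p>1.\end{cases}$$
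For large $k$, this is a state in $\mathcal N$ with $\kappa_{\psi'_k}\notin\mathbb R\theta'_k$ and $5\theta'_k-\theta_k\in P$. Its weight is invariant, and $\pi_*\psi'_k=\delta$. Lemma 6.3 and Proposition 6.2 therefore give
$$(1+\varepsilon)^4S^-\ \ge\ (1+\varepsilon)^4s(\psi'_k,\theta'_k)\ \ge\ s(\psi_k,\theta_k).$$
Letting $k\to\infty$ and then $\varepsilon\to0$ yields $S^-\ge S^+$. Positivity and finiteness were shown in Lemma 6.3.

For continuity, let $\delta_j\to\delta$ with $|\delta_j|=1$. Choose indivisible $d_j$ with $|d_j|\ge j$ such that $d_j/|d_j|$ is within $1/j$ of $\delta_j$, and $|d_j|^{-1}\log\chi(d_j)$ is within $1/j$ of $S(\delta_j)$. Then $d_j/|d_j|\to\delta$, so $S(\delta_j)\to S(\delta)$. ∎

Extending $S$ homogeneously proves Theorem 1.3 and the first assertion of Theorem 1.5. It remains to vary the weight.

**Theorem 6.6.** *Suppose that $\omega$ is nondegenerate on $\mathbb R^I$ and $|I|\ge4$. Let $|d_k|\to\infty$ and $d_k/|d_k|\to\delta\in\mathcal S$, and let $\theta_k\to\kappa_\delta$ be generic for $d_k$. Then $|d_k|^{-1}\log\Omega^{\theta_k}(d_k)\to S(\delta)$.*

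*Proof.* The upper bound follows from Corollary 5.2 and Theorem 6.5.

Here $p=1$, and $P$ contains every weight. Fix $\varepsilon>0$. By Propositions 6.2 and 6.4,
$$s(\delta,\theta)\ge S(\delta)/(1+\varepsilon)^4$$
for all $\theta\in\delta^\perp\setminus\mathbb R\kappa_\delta$ close enough to $\kappa_\delta$.

Write $\theta_k=x_k\kappa_{d_k}/|d_k|+u_k$, with $u_k$ orthogonal to $\kappa_{d_k}$ in the Euclidean metric. Then $x_k\to1$ and $u_k\to0$. After a perturbation within the chamber, we may assume $u_k\ne0$. For a small fixed $r>0$, put
$$\vartheta_k=\frac{\kappa_{d_k}}{|d_k|}+r\,\frac{u_k}{\|u_k\|}.$$
For large $k$, the weight $\theta_k$ is a positive multiple of $\vartheta_k+t_k\kappa_{d_k}$ for some $t_k>0$. Move $\vartheta_k$ by a vanishingly small amount along this line to make it generic. Corollary 5.2 then gives $\Omega^{\theta_k}(d_k)\ge\Omega^{\vartheta_k}(d_k)$.

Every limit point of $\vartheta_k$ lies in $\delta^\perp\setminus\mathbb R\kappa_\delta$, at distance $r$ from $\kappa_\delta$. So the lower limit of $|d_k|^{-1}\log\Omega^{\theta_k}(d_k)$ is at least $S(\delta)/(1+\varepsilon)^4$. Let $\varepsilon\to0$. ∎
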